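\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The Equality Case of Ros's Estimate for $P$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propn}{Proposition}
\newcommand{\Mb}{\overline{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:} }
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}
\maketitle

\begin{abstract}
Ros estimated the first eigenvalue of a $P$-manifold from below in terms of
its Ricci curvature. Ranjan and Santhanam identified the manifolds for which
the estimate is sharp, assuming in the complex, quaternionic and Cayley cases
that some first eigenfunction has no saddle points. We give a short proof of
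their theorem which does not need this assumption: equality forces the
manifold to be covered by a compact rank one symmetric space. The proof rests
on the fact that if $f$ is a first eigenfunction then, up to an additive
constant, so is $f^2+|\nabla f|^2$.
\end{abstract}
\footnotetext{2020 Mathematics Subject Classification: 53C22, 53C24, 53C35, 58J50.}

\section{Introduction}
Throughout, $(M,g)$ is a compact connected Riemannian manifold of dimension
$n\geq 2$, and $\lambda_1$ is the first positive eigenvalue of
$\Delta=-\mathrm{tr}\,\nabla^2$. Geodesics have unit speed. We call $M$ a
{\it $P_{2\pi}$-manifold} if $2\pi$ is a period, not necessarily the least
one, of every geodesic.

By the theorems of Lichnerowicz \cite{L} and Obata \cite{O}, {\it a bound
$\Ric\geq l>0$ implies $\lambda_1\geq nl/(n-1)$, with equality only on a round
sphere}. Ros \cite{R} found that {\it on a $P_{2\pi}$-manifold, $\Ric\geq l$
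implies $\lambda_1\geq\frac13(2l+n+2)$}, and raised the question of equality.
Equality holds on the compact rank one symmetric spaces of diameter $\pi$,
which we call the {\it models}. They are $\mathbb{RP}^n$ with curvature
$\frac14$, $S^n$ with curvature $1$, and $\mathbb{CP}^m$, $\mathbb{HP}^m$
($m\geq2$), $\mathbb{OP}^2$ with curvature between $\frac14$ and $1$. Put
$k=1,n,2,4,8$ respectively, so that $n=km$. A model $\Mb$ has
\[
\lambda_1(\Mb)=\frac{k(m+1)}2=\frac{n+k}2,\qquad
\Ric_{\Mb}=\frac{n-k}4+k-1 .
\]

The main theorem of Ranjan and Santhanam \cite[Theorem 1]{RS95} says that
{\it in the case of equality $M$ shares $\lambda_1$, $l$ and its cohomology
with a model $\Mb$, is simply connected if $k\geq2$, and is isometric to $\Mb$
if $k=1$, if $k=n$, or if some first eigenfunction has no saddle points}. We
prove the following, with no hypothesis on saddle points.

\begin{theorem}
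Let $(M,g)$ be a $P_{2\pi}$-manifold with $\Ric\geq l$ and
$\lambda_1=\frac13(2l+n+2)$.
\begin{enumerate}
\item There is a Riemannian covering $\Mb\to M$ by a model, and
$\lambda_1=\lambda_1(\Mb)$, $l=\Ric_{\Mb}$.
\item If $k=n$ or $k\geq4$, then $M$ is isometric to $\Mb$. If $k=2$, then $M$
is isometric to $\Mb$, or is non-orientable and doubly covered by $\Mb$.
\item If $2\pi$ is the least period of every geodesic, then $M$ is isometric
to $\Mb$ for every $k$.
\end{enumerate}
\end{theorem}

If ``$P_{2\pi}$'' in \cite{RS95} refers to the least period, parts 1 and 3
give every assertion of that theorem at once. If it refers to a common period,
the statement in \cite{RS95} is false as printed for $k=1,2$, because proper
quotients occur (see the final remark), and parts 1 and 2 are its correct
form. The journal version \cite{RS97}, corrected in \cite{RS00}, accordingly
passes to the universal cover and asserts simple connectivity for $k\geq4$.

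Let $\B$ be the space spanned by the constants and the first eigenfunctions.
Theorem 1 will be derived from

\begin{theorem}
Assume the hypotheses of theorem 1.
\begin{enumerate}
\item If $f\in\B$, then $f^*:=f^2+|\nabla f|^2\in\B$.
\item For every non-constant $f\in\B$ there is a non-constant $w\in\B$ with
$w^*=w$ which has the same maximum points as $f$.
\end{enumerate}
\end{theorem}

On $\mathbb{CP}^m$ the elements of $\B$ are the functions
$[z]\mapsto\ip{Az}{z}/|z|^2$ with $A$ Hermitian, and $f\mapsto f^*$ is
$A\mapsto A^2$. So we call a non-constant $w\in\B$ with $w^*=w$ an
{\it idempotent}. We shall see that the curvature operator is parallel along
the geodesics normal to the maximum set of an idempotent, and that this set
can be made any given point. Local symmetry follows.

The proof in \cite{RS95} studies all the critical submanifolds of an
eigenfunction. It uses the Bott--Samelson theorem, the structure theory of
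pointed Blaschke manifolds, and the classification of Riemannian fibrations of
spheres. None of these is needed here, nor is the recent solution of the
Blaschke conjecture \cite{OA}. The only classification we use is Cartan's list
of rank one symmetric spaces.

Several ideas come from earlier work. Lemma 1 is due to Ros, and we include
its proof. The geometric picture in propositions 1 and 2, the evaluation of
$\Delta$ on critical sets, and the use of the index form come from
\cite{RS95,RS95b}, although we reach the picture by a different route.
Fedorova and Rosemann \cite{FR} use the same product, up to scale, to obtain
idempotent solutions of Tanno's equation on K\"ahler manifolds; the real
analogue goes back to Gallot \cite{G}. Standard facts on Jacobi fields, the
index form and symmetric spaces can be found in \cite{B,CE,W}.

\section{Preliminaries}
We write $\gamma_u$ for the geodesic with initial vector $u\in UM$, and
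$R_u=R(\cdot,u)u$. Along a geodesic $\gamma$, a prime denotes covariant
differentiation and $R$ stands for $R_{\gamma'}$. A $P_{2\pi}$-manifold has
diameter at most $\pi$.

\medskip\noindent{\bf Definition:} A smooth function $f$ is
{\it trigonometric} if $f'''+f'=0$ along every geodesic.

\begin{lemma}[Ros]
On a $P_{2\pi}$-manifold with $\Ric\geq l$ we have $3\lambda_1\geq2l+n+2$. If
equality holds, every $f\in\B$ is trigonometric.
\end{lemma}
\pf{Proof} Let $f$ be a first eigenfunction. On each geodesic, Wirtinger's
inequality gives $\int_0^{2\pi}(f')^2\leq\int_0^{2\pi}(f'')^2$, with equality
only if $f'''+f'=0$. Integrate over $UM$, using the invariance of Liouville
measure. The means of $df(u)^2$ and $\nabla^2f(u,u)^2$ over a unit tangent
sphere are $|\nabla f|^2/n$ and
$\big((\Delta f)^2+2|\nabla^2f|^2\big)/\big(n(n+2)\big)$. With Bochner's
formula we get
\[
(n+2)\int_M|\nabla f|^2\leq\int_M\big((\Delta f)^2+2|\nabla^2f|^2\big)
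\leq(3\lambda_1-2l)\int_M|\nabla f|^2 .
\]
If the two ends agree, Wirtinger's inequality is an equality on every
geodesic. \done

\begin{lemma}
Let $f$ be trigonometric, let $\gamma=\gamma_u$, and let $V$ be the component
of $\nabla f$ normal to $\gamma$.
\begin{enumerate}
\item $3V''=RV-V$ and $V'''=-RV'$.
\item Suppose $\gamma(0)$ is a critical point of $f$. Let $E$ be the parallel
field along $\gamma$ whose initial value is the component of $\nabla^2f(u)$
normal to $u$. Then $RE=\frac14E$ on $[0,2\pi]$.
\end{enumerate}
\end{lemma}
\pf{Proof} A normal Jacobi field $J$ comes from a variation through unit speed
geodesics. Differentiating $f'''+f'=0$ in this variation shows that
$\phi=\ip VJ$ satisfies $\phi'''+\phi'=0$. Since $J''=-RJ$, this reads
\[
\ip{V'''-3RV'-R'V+V'}{J}+\ip{3V''-RV+V}{J'}=0 .
\]
At any given time $J$ and $J'$ are arbitrary normal vectors, so both
coefficients vanish. The second gives $3V''=RV-V$. Subtracting the first from
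the derivative of the second gives $V'''=-RV'$.

For part 2 put $Y=2(1-\cos t)V'-\sin t\,V$. By part 1,
\[
Y''=2(1-\cos t)V'''+\sin t\,(3V''+V)=-RY .
\]
Also $Y(0)=0$ and $Y'(0)=-V(0)=0$. Hence $Y=0$, which says that
$V/\sin\frac t2$ is parallel on $(0,2\pi)$. As $V'(0)=E(0)$, we get
$V=2\sin\frac t2\,E$. Then $RV=3V''+V=\frac14V$. \done

The last lemma is the equality case in the proof of Myers's theorem.

\begin{lemma}
Suppose a geodesic segment of length $T$ has non-negative index form. Let
$\mathcal W$ be a parallel bundle of normal vectors, of rank $j$, on which the
trace of $R$ is at least $j\pi^2/T^2$. Then $R=\pi^2/T^2$ on $\mathcal W$.
\end{lemma}
\pf{Proof} Take a parallel orthonormal frame $E_i$ of $\mathcal W$. The values
of the index form on the fields $\sin(\pi t/T)E_i$ have non-positive sum. So
each value is zero, and each of these fields is a Jacobi field. \done

\section{Proof of theorem 2}
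\pf{Proof of 1} By lemma 1, $f$ is trigonometric. We first check that $f^*$ is
too. Along a geodesic, $f^*=\big(f^2+(f')^2\big)+|V|^2$. The derivative of the
first summand is $2(f+f'')f'$, a constant multiple of $f'$, so this summand
solves $y'''+y'=0$. So does the second, since by lemma 2
\[
(|V|^2)'''=2\ip{V'''}{V}+6\ip{V''}{V'}=-2\ip V{V'}=-(|V|^2)' .
\]

Any trigonometric function $h$ satisfies $\nabla^3h(X,X,X)+dh(X)|X|^2=0$.
Polarize, take the trace, and use
$\mathrm{div}\,\nabla^2h=-\nabla\Delta h+\Ric(\nabla h)$. The result is
$3\nabla\Delta h=(n+2)\nabla h+2\Ric(\nabla h)$, that is,
\begin{equation}\label{trace}
3\nabla(\Delta h-\lambda_1h)=2(\Ric-l)\nabla h .
\end{equation}
Taking $h=f$ gives $(\Ric-l)\nabla f=0$. Now take $h=f^*$ and put
$\psi=\Delta f^*-\lambda_1f^*$. By \eqref{trace} and the symmetry of $\Ric$,
we have $\nabla\psi\perp\nabla f$ everywhere. Moreover $\nabla\psi=0$ wherever
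$\nabla f=0$, because $\nabla f^*=2f\nabla f+2\nabla^2f(\nabla f)$.

If $\psi$ were not constant, it would have a non-empty regular level set, by
Sard's theorem. At a point where $f$ is largest on this set, $\nabla f$ is
both proportional and orthogonal to $\nabla\psi$. So $\nabla f=0$ there, and
hence $\nabla\psi=0$, contrary to regularity. Thus $\psi$ is constant, which
means that $f^*\in\B$.

\pf{Proof of 2} Normalize $f$ to have minimum $0$ and maximum $1$. On a
geodesic, $f=C+A\cos(t-t_0)$ with $0\leq C-A\leq C+A\leq1$, and so
\[
(f')^2=(f-C+A)(C+A-f)\leq f(1-f).
\]
Hence $|\nabla f|^2\leq f(1-f)$, or $f^2\leq f^*\leq f$. In particular $f^*$
again has minimum $0$ and maximum $1$, and the sequence $f,f^*,f^{**},\dots$
decreases to a function $w$. As $\B$ is finite dimensional, $w\in\B$ and the
convergence is in $C^1$. Therefore $w^*=w$. Finally $0\leq w\leq f$, and $w=1$
wherever $f=1$. \done

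\section{Proof of theorem 1}
By theorem 2 there is an idempotent $w$. It satisfies
\begin{equation}\label{idem}
|\nabla w|^2=w(1-w),
\end{equation}
so its minimum is $0$ and its maximum is $1$. For $i=0,1$ put
$D_i=w^{-1}(i)$. The function $1-w$ is also an idempotent, with $D_0$ and
$D_1$ interchanged.

\subsection{The geodesics normal to $D_1$}
\begin{propn}
\begin{enumerate}
\item $D_0$ and $D_1$ are connected totally geodesic submanifolds. Along
$D_0$, respectively $D_1$, the Hessian of $w$ is $\frac12$, respectively
$-\frac12$, times the projection onto the normal space.
\item We have $w=\cos^2\big(\frac12d(\cdot,D_1)\big)$. A geodesic $\gamma$
leaving $D_1$ orthogonally minimizes up to time $\pi$, when it meets $D_0$
orthogonally. The normal exponential map of $D_1$ is a diffeomorphism from the
open disc bundle of radius $\pi$ onto $M\setminus D_0$.
\item Along such a segment $\gamma|_{[0,\pi]}$, let $\T_i$ be the parallel
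translate of the tangent space of $D_i$. There is an orthogonal splitting
$(\gamma')^\perp=\T_0\oplus\T_1\oplus\V$, with $R=\frac14$ on $\T_0\oplus\T_1$
and $R=1$ on $\V$. The number $k:=1+\mathrm{rank}\,\V=n-\dim D_0-\dim D_1$
satisfies
\begin{equation}\label{values}
\lambda_1=\frac{n+k}2,\qquad l=\frac{n-k}4+k-1 .
\end{equation}
In particular $k$ does not depend on $w$.
\end{enumerate}
\end{propn}

\pf{Proof of 1} Let $x\in D_1$ and $H=\nabla^2w(x)$. Taking Hessians in
\eqref{idem} gives $2H^2=-H$, so $-2H$ is an orthogonal projection. Since $w$
is trigonometric, for every unit vector $u$ at $x$ we have
\begin{equation}\label{radial}
w(\gamma_u(t))=1+(1-\cos t)\ip{Hu}{u}=1-|2Hu|^2\sin^2\tfrac t2 .
\end{equation}
So $D_1$ coincides near $x$ with the image under $\exp_x$ of a ball in
$\ker H$, and is a totally geodesic submanifold. By \eqref{radial} it contains
every geodesic of length less than $2\pi$ joining two of its points, so it is
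connected. For $D_0$ use $1-w$.

\pf{Proof of 2} By \eqref{radial}, $w=\cos^2\frac t2$ on each geodesic normal
to $D_1$. Every point is reached from $D_1$ by a shortest geodesic, which is
normal and has length at most $\pi$. This gives the formula for $w$. The
formula shows that $D_0$ is the set of points at distance $\pi$ from $D_1$,
and that every normal geodesic realizes the distance from $D_1$ up to time
$\pi$. Hence there is no cut or focal point of $D_1$ before time $\pi$, and
the geodesic meets $D_0$ orthogonally by the first variation formula.

\pf{Proof of 3} Let $\gamma=\gamma_u$ start at $x\in D_1$, let $a\in T_xD_1$
be a unit vector, and put $u_s=\cos s\,u+\sin s\,a$. For $0<s<\frac\pi2$ the
component of $Hu_s=-\frac12\cos s\,u$ normal to $u_s$ is a non-zero multiple
of $-\sin s\,u+\cos s\,a$. Apply lemma 2(2) to $\gamma_{u_s}$ and let $s\to0$.
The parallel field $E$ along $\gamma$ with $E(0)=a$ then satisfies
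$RE=\frac14E$. Thus $R=\frac14$ on $\T_1$, and by symmetry on $\T_0$.

The Jacobi field $J=\cos\frac t2\,E$ has $J(0)\in TD_1$ and $J'(0)=0$. As
$D_1$ is totally geodesic, $J$ comes from a variation through geodesics normal
to $D_1$. These are all normal to $D_0$ at time $\pi$, and $D_0$ is totally
geodesic. Hence $J'(\pi)=-\frac12E(\pi)$ is normal to $D_0$. So
$\T_1\perp\T_0$, and we let $\V$ be the orthogonal complement of their sum in
$(\gamma')^\perp$.

The function $\Delta w-\lambda_1w$ is constant. By part 1 its values on $D_1$
and $D_0$ are $\frac12(n-\dim D_1)-\lambda_1$ and $-\frac12(n-\dim D_0)$.
Equating them gives the first formula in \eqref{values}, and the second
follows from $3\lambda_1=2l+n+2$. Since $\Ric\geq l$, the trace of $R$ on $\V$
is therefore at least $k-1$. As $\gamma|_{[0,\pi]}$ is minimizing, lemma 3
gives $R=1$ on $\V$. \done

\subsection{More eigenfunctions}
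In this subsection we assume $k\geq2$. Fix $x\in D_0$. Let $\nu$ be the normal
space of $D_0$ at $x$, let $S$ be its unit sphere, and put
$N=\dim\nu=\dim D_1+k$. Define
\[
\Phi:S\to D_1,\qquad\Phi(u)=\gamma_u(\pi).
\]
For $u\in S$, proposition 1 applied along $\gamma_u$ gives a splitting
$\nu=\mathbb Ru\oplus\T_{1,u}\oplus\V_u$. Let $P_u$ be the orthogonal
projection of $\nu$ onto the $k$-dimensional space $F_u=\mathbb Ru\oplus\V_u$.

\begin{propn}
\begin{enumerate}
\item $\Phi$ is a surjective submersion. Its differential at $u$ has kernel
$\V_u$ and doubles lengths on $\T_{1,u}$.
\item $|P_uv|=|P_vu|$ for all $u,v\in S$.
\item The component through $u$ of a fibre of $\Phi$ is the great sphere
$S\cap F_u$, and $F_v=F_u$ for all $v$ in this sphere.
\end{enumerate}
\end{propn}
\pf{Proof} The Jacobi fields along $\gamma_u$ with $J(0)=0$ and $J'(0)=E(0)$,
for $E$ parallel, are $\sin t\,E$ if $E\in\V$ and $2\sin\frac t2\,E$ if
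$E\in\T_1$. Their values at $t=\pi$ give $d\Phi$. The image of $\Phi$ is
therefore open and closed in the connected manifold $D_1$. This proves part 1.

For $u,v\in S$, the eigenvalues of $R_u$ give
\begin{equation}\label{curv}
\ip{R_uv}{v}=\tfrac14+\tfrac34|P_uv|^2-\ip uv^2 .
\end{equation}
The left side is symmetric in $u$ and $v$, which proves part 2.

For orthonormal $u,v\in\nu$, formula \eqref{curv} shows that $v\in\V_u$ if and
only if the plane spanned by $u$ and $v$ has curvature $1$. This condition
depends only on the plane. So the great circle leaving $u$ in a direction
$v\in\V_u$ is everywhere tangent to $\ker d\Phi$. Thus $S\cap F_u$ lies in a
fibre. Being compact, connected and of the same dimension $k-1$, it is a
component of that fibre. At each of its points $v$ its tangent space is
$\V_v$, whence $F_v=F_u$. \done

\begin{propn}
Suppose that $M$ is simply connected, $k\geq2$ and $\dim D_1>0$. Then for each
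$q\in D_1$ there is a function $f_q\in\B$ with $0\leq f_q\leq1$ and
$f_q^{-1}(1)=\{q\}$. Every point of $M$ is a zero of one of these functions.
\end{propn}
\pf{Proof} The codimension of $D_0$ is $N\geq3$, so $M\setminus D_0$ is simply
connected. It is a disc bundle over $D_1$, so $D_1$ is simply connected as
well. Hence the fibres of the bundle $\Phi:S\to D_1$ are connected, and they
are exactly the spheres $S\cap F_u$.

Choose $v\in S$ with $\Phi(v)=q$. By proposition 2(3) the formula
\[
h_q(\Phi(u))=|P_uv|^2
\]
defines a function $h_q:D_1\to[0,1]$, which equals $1$ only at $q$. Put
$h=h_q-k/N$. By proposition 2(2), $h\circ\Phi$ is the restriction to $S$ of
the traceless quadratic form $u\mapsto|P_vu|^2-\frac kN|u|^2$. So it is an
eigenfunction of $S$ with eigenvalue $2N$, and $h$ is smooth and not zero. The
fibres of $\Phi$ have equal volumes, and
$|\nabla(h\circ\Phi)|=2|\nabla h|\circ\Phi$. Writing $\av$ for the mean over
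$D_1$, we obtain
\begin{equation}\label{mean}
\av(h)=0,\qquad\av(|\nabla h|^2)=\tfrac N2\,\av(h^2).
\end{equation}

Let $\Pi:M\setminus D_0\to D_1$ be the nearest point projection. By
proposition 1(3), the differential of the normal exponential map of $D_1$ is
given by the Jacobi fields $\cos\frac t2\,E$, $2\sin\frac t2\,E$ and
$\sin t\,E$, with $E$ parallel in $\T_1$, $\T_0$ and $\V$ respectively. This
has two consequences.
\begin{itemize}
\item[(a)] $d\Pi$ vanishes on $\T_1^\perp$ and multiplies lengths on $\T_1$ by
$1/\cos\frac t2=w^{-1/2}$.
\item[(b)] The Jacobian depends on $t$ alone. Hence, for continuous functions
$\alpha$ on $[0,1]$ and $\beta$ on $D_1$,
\[
\int_M\alpha(w)\,(\beta\circ\Pi)=\av(\beta)\int_M\alpha(w).
\]
\end{itemize}

Put $f=w\cdot(h\circ\Pi)$, extended by zero on $D_0$. It is continuous, and by
(a) we have, off $D_0$,
\[
|\nabla f|^2=|\nabla w|^2\,(h^2\circ\Pi)+w\,(|\nabla h|^2\circ\Pi).
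\]
So $f$ is Lipschitz. By (b) and \eqref{mean} it has mean zero. We saw in the
proof of proposition 1(3) that $\Delta w=\lambda_1w-\frac N2$. Using this with
\eqref{idem}, \eqref{mean} and (b), we find
\[
\int_M|\nabla f|^2=\av(h^2)\int_M\Big(|\nabla w|^2+\frac N2w\Big)
=\lambda_1\av(h^2)\int_Mw^2=\lambda_1\int_Mf^2 .
\]
Thus $f$ minimizes the Rayleigh quotient and is a first eigenfunction. So
\[
f_q:=f+\tfrac kNw=w\cdot(h_q\circ\Pi)
\]
belongs to $\B$. It takes values in $[0,1]$ and equals $1$ only at $q$.

Every $f_q$ vanishes on $D_0$. If $p\notin D_0$, write $\Pi(p)=\Phi(u)$. Since
$N>k$, there is $v\in S$ orthogonal to $F_u$, and then $f_{\Phi(v)}(p)=0$.
\done

\subsection{Conclusion}
\pf{Proof of 1} By \eqref{values} it suffices to show that $M$ is covered by a
model with the same $k$.

\medskip\noindent{\it The case $k=n$.} Here $D_0$ and $D_1$ are points. By
proposition 1, in polar coordinates about $D_1$ the metric on $M\setminus D_0$
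is $dt^2+\sin^2t\,du^2$, $t<\pi$. So $M$ is the unit sphere.

\medskip\noindent{\it The case $k=1$.} Since $\exp_x(2\pi u)=x$ for all unit
vectors $u$ at $x$, the index form of every segment $\gamma_u|_{[0,2\pi]}$ has
nullity $n-1$. Its index is therefore locally constant in $u$, and hence
constant on the connected manifold $UM$. On a geodesic normal to $D_1$ we have
$R=\frac14$ on $(\gamma')^\perp$ throughout, by proposition 1 applied to its
two halves. So the index is zero. As $l=\frac{n-1}4$, lemma 3 with $T=2\pi$
shows that $M$ has constant curvature $\frac14$. Antipodal points of the
universal cover are joined by geodesics of length $2\pi$, so they have the
same image in $M$. Hence $\mathbb{RP}^n$ covers $M$.

\medskip\noindent{\it The case $2\leq k<n$.} We first pass to the universal
cover $\widetilde M$, which is compact because $l>0$. For $u\in S$ the
connected sphere $S\cap F_u$ contains $u$ and $-u$. By proposition 2(3), the
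segments $\gamma_u|_{[0,\pi]}$ and $\gamma_{-u}|_{[0,\pi]}$ are therefore
homotopic with fixed end points, so the loop $\gamma_u|_{[-\pi,\pi]}$ is
contractible. As $UM$ is connected, all the closed geodesics
$\gamma_v|_{[-\pi,\pi]}$, $v\in UM$, are contractible. Hence $\widetilde M$ is
a $P_{2\pi}$-manifold. Eigenfunctions lift, so
$\lambda_1(\widetilde M)\leq\lambda_1$, and lemma 1 gives equality. Thus
$\widetilde M$ satisfies our hypotheses with the same $k$, and we may assume
that $M$ is simply connected.

We claim that for every $p\in M$ there is an idempotent with $D_1=\{p\}$.
Start with any idempotent $w$. Since $k<n$, after replacing $w$ by $1-w$ if
necessary we have $\dim D_1>0$. By proposition 3, $p$ is a maximum point of a
non-constant function $-f_q\in\B$. By theorem 2(2) it lies in the maximum set
of a new idempotent. This set is connected, so the claim holds if its
dimension is zero. Otherwise proposition 3, applied to the new idempotent,
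gives a function $f_p\in\B$ whose only maximum point is $p$, and theorem 2(2)
proves the claim.

Every geodesic $\gamma_u$ from $p$ is normal to $\{p\}$. By proposition 1(3),
$R$ is parallel along it, with eigenvalues $\frac14$ and $1$ of multiplicities
$n-k$ and $k-1$ on $(\gamma_u')^\perp$. So near the origin the metric
$\exp_p^*g$ at $tu$ is determined by $t$ and $R_u$. Since $R_{-u}=R_u$, the
geodesic symmetry at $p$ is a local isometry. As $p$ was arbitrary and $M$ is
simply connected, $M$ is a symmetric space. Its curvature has minimum
$\frac14$ and maximum $1$. By Cartan's classification it is $\mathbb{CP}^m$,
$\mathbb{HP}^m$ or $\mathbb{OP}^2$, and the multiplicity $k-1$ is accordingly
$1$, $3$ or $7$.

\pf{Proof of 2} The case $k=n$ was settled above. For $4\leq k<n$, the model
has a connected isometry group \cite[Chapter 8]{W} and non-zero Euler
characteristic. By the Lefschetz theorem every isometry has a fixed point, so
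the covering is trivial. For $k=2$, $M$ is even dimensional and positively
curved, and the assertion is Synge's theorem.

\pf{Proof of 3} The covering $\Mb\to M$ is normal; for $k=1$ this holds
because the antipodal map is central in $O(n+1)$. Suppose it has a non-trivial
deck transformation $\sigma$, and choose $y\in\Mb$ minimizing $d(y,\sigma y)$.
By this minimality, a shortest segment from $y$ to $\sigma y$ projects to a
smoothly closed geodesic in $M$. Its length is at most
$\mathrm{diam}\,\Mb=\pi$, contrary to the hypothesis. \done

\noindent{\bf Remark:} Proper quotients do occur for $k=1$ and $k=2$. The free
involutions
\[
[z_0:z_1]\mapsto[iz_0:iz_1]\quad\mbox{of }
\mathbb{RP}^3=\{z\in\mathbb C^2:|z|=1\}/\pm1
\]
and
\[
[z_0:z_1:z_2:z_3]\mapsto[-\bar z_1:\bar z_0:-\bar z_3:\bar z_2]
\quad\mbox{of }\mathbb{CP}^3
\]
are isometries. They preserve the first eigenfunctions $|z_0|^2-|z_1|^2$ and
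$|z_0|^2+|z_1|^2-|z_2|^2-|z_3|^2$ respectively, where $|z|=1$, and these have
no saddle points. So both quotients satisfy the hypotheses of theorem 1, and
neither is a model. In each of them the generic geodesic has least period
$2\pi$, while some geodesics have period $\pi$.

\end{document}
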